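# A short proof of the structure theorem for superattracting skew products of small relative degree

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $f(z,w)=(z^d,\,w^c+zh(z,w))$ be a superattracting germ with $2\le c<d$. Under a hypothesis on the critical set, Dujardin, Favre and Ruggiero proved that the Green current of $f$ is an average of analytic curves against a non-Archimedean measure, and that it is uniformly laminar outside the origin. We give a short elementary proof, by pulling back a single curve that avoids the postcritical set. The proof also gives convergence and uniform laminarity with no hypothesis on the critical set, which answers one of their questions.

## 1. Introduction

### 1.1. Definitions

Let
$$f(z,w)=(z^d,F(z,w)),\qquad F=w^c+zh(z,w),\qquad 2\le c<d,$$
where $h$ is holomorphic near $0\in\mathbb C^2$ and $h(0,0)=0$. Write $f^n=(z^{d^n},F_n)$. The objects below are those of [DFR], in additive notation. The existence of the limits will be proved along the way.

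**Complex side.** Put
$$g=\lim_{n\to\infty} c^{-n}\log\|f^n\|,\qquad \mathcal W=\{g=-\infty\},$$
where $\|\cdot\|$ is the maximum norm. We normalize $dd^c$ so that $dd^c\log|P|=[P=0]$. A current is *uniformly laminar* if it is locally an integral, against a positive measure, of integration currents over pairwise disjoint holomorphic graphs.

**Non-Archimedean side.** Let $\mathbb L$ be the field of formal series $\sum a_\beta z^\beta$, with $a_\beta\in\mathbb C$ and $\beta\in\mathbb Q$, having finitely many terms below any given exponent. It is complete for the norm $e^{-\operatorname{ord}}$. Put $\mathfrak m=\{\phi\in\mathbb L:\operatorname{ord}\phi>0\}$.

The Berkovich open unit ball $B_{\mathbb L}$ is the space of semivaluations $v:\mathbb L[w]\to\mathbb R\cup\{+\infty\}$ that extend $\operatorname{ord}$ and satisfy $v(w)>0$. The ball $B$ over $\mathbb C((z))$ is defined in the same way, and restriction is a continuous surjection $\pi:B_{\mathbb L}\to B$. Each $v$ extends by continuity to $\mathbb C[[z,w]]$, where it is nonnegative and vanishes on units. We identify $\phi\in\mathfrak m$ with the *classical point* $P\mapsto\operatorname{ord}P(z,\phi)$. This is the only point $v$ with $v(w-\phi)=\infty$.

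The germ acts on both balls by $(f_\diamond v)(P)=d^{-1}v(P\circ f)$. On classical points this reads $(f_\diamond\phi)(z^d)=F(z,\phi)$. Let $\mathcal K\subset B$ and $\mathcal K_{\mathbb L}=\pi^{-1}(\mathcal K)$ be the sets of points whose orbits do not tend to the Gauss point. Explicitly, they are defined by
$$d^{-n}v(F_n)\not\to0 .$$
Finally, put
$$g_{\rm na}(v)=-\lim_{n\to\infty}c^{-n}v(F_n),\qquad \mu=\Delta g_{\rm na}\ \text{ on }B_{\mathbb L},\qquad \mu_{\rm na}=\pi_*\mu .$$

(In [DFR] these objects are defined for a formal normal form of $f$, and then transported by a conjugacy $(z,w)\mapsto(z,w+O(z))$. Such a conjugacy does not change $v(w)$ when $v(w)<1$, so the objects are the same.)

About the Laplacian we use only that it recovers a measure from its logarithmic potential; see [BR, Chapters 5 and 8], where the opposite sign is used.

> **(L)** If $\nu$ is a probability measure on a compact subset of $\mathfrak m$, and $u(v)=-\int v(w-\phi)\,d\nu(\phi)$ at every non-classical point $v$, then $\Delta u=\nu$.

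A *critical branch* is a root $\gamma\in\mathfrak m$ of $\partial_wF(z,\gamma)=0$. Suppose that $x=\pi(\phi)$ with $\phi$ a Puiseux series. Then $m(x)$ is the least $q$ such that $\phi\in\mathbb C[[z^{1/q}]]$, and $C(x)$ is the irreducible formal curve $t\mapsto(t^q,\phi(t^q))$.

### 1.2. Results

The following is the main theorem of [DFR] (Theorem 4 there), in its precise form (Theorem 8.2 there).

**Theorem A.** *Assume that no critical branch belongs to $\mathcal K_{\mathbb L}$; equivalently, that no critical branch is contained in $\mathcal W$. Then there are an integer $m\geq1$ and a bidisc $\Omega=\{|z|<r,\ |w|<R\}$ in which the following hold.*

1. *Every point of $\mathcal K_{\mathbb L}$ is a series $\phi\in\mathbb C[[z^{1/m}]]$ that converges for $|z|<r$. Thus, for every $x=\pi(\phi)\in\mathcal K$, the curve $C(x)$ is analytic and is parametrized by $t\mapsto(t^m,\phi(t^m))$.*
2. *We have*
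$$dd^cg=\int_{\mathcal K}\frac{[C(x)]}{m(x)}\,d\mu_{\rm na}(x).$$
3. *The current $dd^cg$ is uniformly laminar outside the origin. The set $\mathcal W$ is the union of the curves $C(x)$, and outside the origin it is a lamination with Cantor transversals.*

Most of our proof does not use the hypothesis. Let $H=\{s\in\mathbb C:\operatorname{Re}s<\log r\}$, which covers the punctured disc by $z=e^s$. For $\phi=\sum a_\beta z^\beta$, write $\hat\phi(s)=\sum a_\beta e^{\beta s}$ when this series converges absolutely.

**Theorem B.** *For every $f$ as in §1.1, the set $\mathcal K_{\mathbb L}$ is a compact subset of $\mathfrak m$, and there is a bidisc $\Omega=\{|z|<r,\ |w|<R\}$ in which the following hold.*

1. *For every $\phi\in\mathcal K_{\mathbb L}$, the series $\hat\phi$ converges absolutely on $H$. The holomorphic functions $\hat\phi$ depend continuously on $\phi$ and have pairwise disjoint graphs.*
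2. *A point $(e^s,w)$ lies in $\mathcal W$ if and only if $w=\hat\phi(s)$ for some $\phi\in\mathcal K_{\mathbb L}$. The set $\mathcal W$ has zero volume.*
3. *There is a pluriharmonic function $\eta$ on $\Omega$ such that, outside $\mathcal W$,*
$$g(e^s,w)=\eta(e^s,w)+\int_{\mathcal K_{\mathbb L}}\log|w-\hat\phi(s)|\,d\mu(\phi).\tag{1}$$
*The current $dd^cg$ is uniformly laminar outside the origin.*

### 1.3. Previous work and what is new

The existence of $g$ goes back to Favre and Jonsson [FJ]. Cantor bouquets of curves were found by Yamagishi [Y] at indeterminacy points, and Gignac [G] studied the map $(z^4,w^2-z^4)$.

The only earlier proof of Theorem A that I know is the original one. It puts $f$ in formal normal form and bounds $m(x)$ by estimating generic multiplicities on the Berkovich tree. It then makes a ramified base change, codes $\mathcal K$ by a subshift of finite type, constructs two blow-up models, and runs a graph transform on them. Finally it identifies the invariant measure with a Parry measure, and descends laminarity and the integral formula through the base change.

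The proof below uses none of these steps. We factor one sequence of functions,
$$Q_n=F_n^{\,c}-bz^{d^n},$$
and read the factorization in both the $z$-adic and the complex absolute values. Apart from (L), the tools are classical: Weierstrass preparation, Puiseux's theorem, one-variable function theory, and the Poincaré–Lelong formula. No result of [DFR] is assumed.

Parts 1–3 of Theorem B appear to be new when $\mathcal K_{\mathbb L}$ contains a critical branch, except that $\mathcal W$ was already known to be pluripolar. In that case $\mathcal K_{\mathbb L}$ can contain series with unbounded denominators [DFR, §5]. Part 1 answers [DFR, Question 8.3] affirmatively.

Several ideas are borrowed.

- The escape estimate in Lemma 1 is that of [DFR, §7]; we reprove it.
- Pulling back a graph that avoids the postcritical set is how Berteloot, Bianchi and Dupont construct equilibrium webs [BBD, §2.1].
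- Kiwi [K] uses covering spaces to obtain convergent Puiseux series in a related setting.
- Hurwitz's theorem is used as in the $\lambda$-lemma [MSS].
- Lemma 6 adapts the usual proof of Krasner's lemma.

## 2. A curve that avoids the postcritical set

Fix $0<R\le1/4$ such that $h$ is holomorphic, with $|h|\le1/2$, near $\{|z|,|w|\le R\}$. Let $0<r\le(R/2)^c$; we will decrease $r$ in Lemma 2. Put
$$D=\{|z|<r,\ |w|\le R\},\qquad E=\{(z,w)\in D\setminus\{0\}:\ |z|\le|w|^c\}.$$
Then $f(D)\subset D$, and $E$ contains every point of $D$ with $|w|\geq R/2$. Since $r\le 2^{-c-2}$, on $E$ we have
$$\tfrac12|w|^c\le|F|\le\tfrac32|w|^c,\qquad |F|^c\geq2^{-c}|z|^c\geq4|z|^d.\tag{2}$$
In particular $f(E)\subset E$. For a constant $b\in[1,2]$, to be chosen in Lemma 2, set
$$Q_n=(w^c-bz)\circ f^n=F_n^{\,c}-bz^{d^n},\qquad g_n=c^{-n-1}\log|Q_n|.$$

**Lemma 1.**

(a) *If $f^k(p)\in E$, then $Q_n(p)\neq0$ for all $n>k$.*

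(b) *On $E$ we have $\big|g_n-\log|w|\big|\le\log2$ for all $n\ge 1$.*

(c) *The limit $g$ exists on $D$, and $g_n\to g$ pointwise on $D$ and uniformly on $E$. The set $\mathcal W$ consists of the points whose orbits never meet $E$.*

*Proof.* Suppose that $f^k(p)\in E$ and $n>k$. By (2), the ratios $|F_n|/|F_{n-1}|^c$ and $|Q_n|/|F_n|^c$ lie in $[\frac12,\frac32]$ at $p$, and $\|f^n(p)\|=|F_n(p)|$. This gives (a). Taking logarithms and summing a geometric series gives (b). It also shows that $g_n(p)$ and $c^{-n}\log\|f^n(p)\|$ converge to the same finite limit, uniformly for $p\in E$.

If the orbit of $p$ never meets $E$, then $|F_n|^c\le|z|^{d^n}$ at $p$ for all $n$. Since $d>c$, both sequences tend to $-\infty$. ∎

**Lemma 2.** *One can choose $b$ and $r$ so that no $Q_n$, $n\geq1$, vanishes at a point of $D\cap\{\partial_wF=0,\ z\neq0\}$.*

*Proof.* We have $\partial_wF(0,w)=cw^{c-1}$. By the theorems of Weierstrass and Puiseux, there are finitely many critical branches $\gamma$, and each is a convergent series in some $z^{1/q}$. For small $r$, the set in the statement is the union of the sets $\Gamma_\gamma=\{(e^s,\hat\gamma(s)):s\in H\}$. There are two cases for each $\gamma$.

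*Case 1: $\operatorname{ord}F_n(z,\gamma)\geq d^n/c$ for all $n$.* Since $|F_n|\le1$ on $D$, the Schwarz lemma in the variable $z^{1/q}$ gives $|F_n|\le(|z|/r)^{d^n/c}$ on $\Gamma_\gamma$. Hence $\Gamma_\gamma\subset\mathcal W$. On the other hand, a zero $p$ of $Q_n$ with $z\neq0$ satisfies $f^n(p)\in E$, because $b\geq1$. So no $Q_n$ vanishes on $\Gamma_\gamma$, whatever $b$ is.

*Case 2: $\operatorname{ord}F_k(z,\gamma)<d^k/c$ for some $k$.* After decreasing $r$, we have $f^k(\Gamma_\gamma)\subset E$. By Lemma 1(a), only the indices $n\le k$ remain. For each of them, the convergent Puiseux series $F_n(z,\gamma)^c-bz^{d^n}$ is identically zero for at most one value of $b$.

Choose $b\in[1,2]$ outside the finitely many values excluded in Case 2. Then decrease $r$ so that the finitely many remaining series have no zeros for $0<|z|<r$. ∎

From now on $b$ and $r$ are fixed, and $\Omega$ is the interior of $D$.

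**Lemma 3.** *For $n\geq1$, the set $Z_n$ of roots of $Q_n$ in $\mathfrak m$ has $c^{n+1}$ elements, and*
$$Q_n=U_n\prod_{\rho\in Z_n}(w-\rho),\tag{3}$$
*where $U_n$ is holomorphic and zero-free on $D$. Each $\rho=\sum a_\beta z^\beta\in Z_n$ lies in $\mathbb C[[z^{1/q}]]$ for some $q\le c^{n+1}$, and satisfies $|a_\beta|\le r^{-\beta}$. The functions $\hat\rho$, $\rho\in Z_n$, are bounded by $R/2$ on $H$ and have pairwise disjoint graphs.*

*Proof.* By Lemma 1(a), the zeros of $Q_n$ in $D$ satisfy $|w|^c\le|z|$, and hence $|w|<R/2$. Also $Q_n(0,w)=w^{c^{n+1}}$. By the argument principle and Weierstrass preparation, $Q_n=U_nP_n$ on $D$, where $U_n$ is zero-free and $P_n$ is a monic polynomial of degree $c^{n+1}$ in $w$.

Let $p$ be a zero of $Q_n$ with $z\ne0$. The chain rule gives
$$\partial_wQ_n(p)=c\,F_n(p)^{c-1}\prod_{j=0}^{n-1}\partial_wF(f^j(p)).$$
Here $F_n(p)^c=bz^{d^n}\neq0$. The other factors are nonzero by Lemma 2, because $Q_{n-j}(f^j(p))=0$.

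So the roots of $P_n(e^s,\cdot)$ are simple for every $s\in H$. As $H$ is simply connected, they are given by $c^{n+1}$ holomorphic functions on $H$ with disjoint graphs. Translation by $2\pi i$ permutes these functions, so each has a period $2\pi iq$ with $q\le c^{n+1}$. It is therefore a holomorphic function of $t=e^{s/q}$ on $0<|t|<r^{1/q}$, bounded by $R/2$ and tending to $0$ as $t\to0$. Its Taylor series is the required $\rho$, and Cauchy's estimates give $|a_\beta|\le r^{-\beta}$. ∎

## 3. Passing to the limit

For $n\geq0$ put
$$\lambda_n=\frac{d^n}{c^{n+1}},\qquad K_n=\{v\in B_{\mathbb L}:c\,v(F_n)\geq d^n\}=\{v\in B_{\mathbb L}:v(Q_n)\geq d^n\}.$$
The numbers $\lambda_n$ increase geometrically to $\infty$, and $Z_n\subset K_n$. Since $F_{n+1}=F_n^{\,c}+z^{d^n}\,h\circ f^n$, we have
$$v\notin K_n\quad\Longrightarrow\quad v(F_{n+1})=v(Q_n)=c\,v(F_n)\ \text{ and }\ v\notin K_{n+1}.\tag{4}$$
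Thus the sets $K_n$ decrease. Outside their intersection, $c^{-n}v(F_n)$ is eventually constant and finite, so $d^{-n}v(F_n)\to0$. On their intersection, $d^{-n}v(F_n)\geq1/c$ for all $n$. Therefore $g_{\rm na}$ exists and
$$\mathcal K_{\mathbb L}=\bigcap_nK_n .$$

In particular, Case 1 of Lemma 2 is the case $\gamma\in\mathcal K_{\mathbb L}$. There $\Gamma_\gamma\subset\mathcal W$, while in Case 2 we have $\Gamma_\gamma\cap\mathcal W=\emptyset$. So the two forms of the hypothesis of Theorem A are equivalent.

By (3), $v(Q_n)$ is the sum of the $c^{n+1}$ numbers $v(w-\rho)$, $\rho\in Z_n$. The largest is at least the average, so for $n\geq1$:
$$\text{for every }v\in K_n\text{ there is }\rho\in Z_n\text{ with }v(w-\rho)\geq\lambda_n.\tag{5}$$

**Lemma 4.** *Every point of $\mathcal K_{\mathbb L}$ is classical, and is the limit in $\mathfrak m$ of a sequence $\rho_n\in Z_n$. The sets*
$$Y_k=\mathcal K_{\mathbb L}\cup\bigcup_{n\geq k}Z_n\qquad(k\geq1)$$
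*are compact subsets of $\mathfrak m$, and they decrease to $\mathcal K_{\mathbb L}$.*

*Proof.* For $v\in\mathcal K_{\mathbb L}$, choose $\rho_n\in Z_n$ by (5). Then $\operatorname{ord}(\rho_{n+1}-\rho_n)\geq\lambda_n$, so $\rho_n$ converges to some $\phi\in\mathfrak m$. We get $v(w-\phi)=\infty$, that is, $v=\phi$.

The set $Y_k$ is the intersection, over $n\geq k$, of the closed sets $Z_k\cup\dots\cup Z_n\cup(K_n\cap\mathfrak m)$. By (5), the set with index $n$ is covered by finitely many closed balls of radius $e^{-\lambda_n}$. So $Y_k$ is complete and totally bounded. Finally, $\mathcal K_{\mathbb L}\subset Y_k\subset K_k$. ∎

**Lemma 5.** *Let $\phi=\sum a_\beta z^\beta\in Y_1$, let $0<\theta<1$, and suppose $|e^s|\le\theta r$. Then for $n\geq1$,*
$$\sum_{\beta\geq\lambda_n}|a_\beta e^{\beta s}|\le\varepsilon_n:=\sum_{k\geq n}d^{k+1}\theta^{\lambda_k},\qquad\text{and}\qquad c^n\varepsilon_n\to0.$$

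*Proof.* Let $k\geq1$. Either $\phi\in Z_1\cup\dots\cup Z_k$, or $\phi\in K_k$ and (5) applies. In both cases $\phi$ agrees, below the exponent $\lambda_k$, with an element of $Z_1\cup\dots\cup Z_k$. By Lemma 3, it has at most $c^{k+1}\lambda_k=d^k$ terms with $\beta<\lambda_k$, and these satisfy $|a_\beta|\le r^{-\beta}$.

Hence the terms with $\lambda_k\le\beta<\lambda_{k+1}$ contribute at most $d^{k+1}\theta^{\lambda_k}$. The last assertion holds because $\lambda_k$ grows geometrically. ∎

## 4. Proof of Theorem B

**The graphs.** By Lemma 5, for each $\phi\in Y_1$ the series $\hat\phi$ converges absolutely and locally uniformly on $H$. Moreover, for $\phi,\psi\in Y_1$ and $|e^s|\le\theta r$,
$$\operatorname{ord}(\phi-\psi)\geq\lambda_n\quad\Longrightarrow\quad|\hat\phi(s)-\hat\psi(s)|\le2\varepsilon_n.\tag{6}$$
So $\phi\mapsto\hat\phi$ is continuous on $Y_1$ for locally uniform convergence. In particular $|\hat\phi|\le R/2$.

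Let $\phi\neq\psi$ be points of $\mathcal K_{\mathbb L}$, and write them as limits of $\rho_n,\rho_n'\in Z_n$. For large $n$ we have $\rho_n\neq\rho_n'$, so $\hat\rho_n-\hat\rho_n'$ has no zero on $H$. The limit $\hat\phi-\hat\psi$ is not identically zero, because its leading term dominates as $\operatorname{Re}s\to-\infty$. By Hurwitz's theorem it has no zero. This proves part 1.

Put $\mathcal K(s)=\{\hat\phi(s):\phi\in\mathcal K_{\mathbb L}\}$. By (5) and (6), this set is covered by $c^{n+1}$ discs of radius $2\varepsilon_n$, so it has zero area.

With $\rho_n\to\phi$ as above, Lemma 1(a) shows that $|F_k|^c\le|z|^{d^k}$ at the point $(e^s,\hat\rho_n(s))$ whenever $k<n$. Letting $n\to\infty$, we get the same inequality at $(e^s,\hat\phi(s))$ for all $k$. Hence $\{e^s\}\times\mathcal K(s)\subset\mathcal W$.

**The factorization (3), read $z$-adically.** Let $\nu_n$ be the uniform probability measure on $Z_n$. Let $\nu$ be a weak limit of a subsequence, on the compact set $Y_1$. It is carried by every $Y_k$, hence by $\mathcal K_{\mathbb L}$.

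Let $v$ be non-classical. Then $v\notin\mathcal K_{\mathbb L}$ by Lemma 4. So for large $n$, (4) and (3) give
$$-g_{\rm na}(v)=c^{-n-1}v(Q_n)=\int v(w-\phi)\,d\nu_n(\phi).$$
The integrand is finite, and it is locally constant by the ultrametric inequality. We may therefore replace $\nu_n$ by $\nu$, and (L) gives $\nu=\mu$. Thus $\mu$ is a probability measure on $\mathcal K_{\mathbb L}$, and $\nu_n\to\mu$.

**The factorization (3), read over $\mathbb C$.** The function $\eta_n=c^{-n-1}\log|U_n|$ is pluriharmonic, and
$$g_n(e^s,w)=\eta_n(e^s,w)+\int\log|w-\hat\phi(s)|\,d\nu_n(\phi).\tag{7}$$
When $|w|=R$, both $g_n$ and the integral are within $\log2$ of $\log R$, by Lemma 1(b) and the bound $|\hat\phi|\le R/2$. The maximum principle in $w$ gives $|\eta_n|\le\log4$ on $\Omega$. So a subsequence of $(\eta_n)$ converges locally uniformly to a pluriharmonic function $\eta$ on $\Omega$.

Suppose $w\notin\mathcal K(s)$. By compactness, there is $k$ such that $\hat\phi(s)\neq w$ for all $\phi\in Y_k$. The integrand in (7) is then continuous on $Y_k$, which carries $\nu_n$ for $n\geq k$. Passing to the limit in (7) gives (1) at $(e^s,w)$, with a finite right-hand side. In particular $(e^s,w)\notin\mathcal W$. This proves part 2 and formula (1).

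**Laminarity.** Formula (1) holds almost everywhere, and its right-hand side is locally integrable on $\Omega$. Let $V$ be a disc in $\{0<|z|<r\}$, with a branch of the logarithm. Fubini's theorem and the Poincaré–Lelong formula give
$$dd^cg=\int_{\mathcal K_{\mathbb L}}\big[\,w=\hat\phi(\log z)\,\big]\,d\mu(\phi)\qquad\text{on }V\times\{|w|<R\},$$
and these graphs are pairwise disjoint. A point $(0,w)\in\Omega$ with $w\neq0$ is interior to $E$. Near it, $g$ is a uniform limit of the pluriharmonic functions $g_n$, so $dd^cg=0$. Hence $dd^cg$ is uniformly laminar outside the origin. ∎

## 5. Proof of Theorem A

Assume now that no critical branch belongs to $\mathcal K_{\mathbb L}$. Let $\sigma$ be the isometric automorphism of $\mathbb L$ given by $z^\beta\mapsto e^{2\pi i\beta}z^\beta$. An element of $\mathfrak m$ is fixed by $\sigma^m$ exactly when it lies in $\mathbb C[[z^{1/m}]]$.

**Lemma 6.** *There is $m\geq1$ such that $\mathcal K_{\mathbb L}\subset\mathbb C[[z^{1/m}]]$.*

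*Proof.* The continuous map $\phi\mapsto\partial_wF(z,\phi)$ has no zero on $\mathcal K_{\mathbb L}$, by hypothesis, and no zero on any $Z_n$, by Lemma 2. Since $Y_1$ is compact, there is $N\ge 1$ such that
$$\operatorname{ord}\partial_wF(z,\phi)<\lambda_N\qquad\text{for all }\phi\in Y_1.$$
Choose $m$ so that $\sigma^m$ fixes each element of $Z_N$. We show by induction that it fixes each element of $Z_n$ for all $n\geq N$. The lemma then follows from Lemma 4.

Let $\rho\in Z_{n+1}$ and $\delta=\sigma^m\rho-\rho$. Since $\rho\in K_N$, it agrees below the exponent $\lambda_N$ with an element of $Z_N$, by (5). Hence $\operatorname{ord}\delta\geq\lambda_N$.

Since $Q_{n+1}=Q_n\circ f$, we have $f_\diamond\rho\in Z_n$. By induction, $F(z,\rho)=(f_\diamond\rho)(z^d)$ lies in $\mathbb C[[z^{1/m}]]$, so $F(z,\sigma^m\rho)=\sigma^mF(z,\rho)=F(z,\rho)$. Taylor's formula gives
$$0=F(z,\rho+\delta)-F(z,\rho)=\delta\,\big(\partial_wF(z,\rho)+\delta\xi\big),\qquad\operatorname{ord}\xi\geq0.$$
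The factor in parentheses has order less than $\lambda_N$, so it is nonzero. Hence $\delta=0$. ∎

**Part 1** follows from Lemma 6 and Theorem B.

**Part 2.** For $x=\pi(\phi)\in\mathcal K$, the minimal polynomial of $\phi$ over $\mathbb C((z))$ is
$$P_x=\prod_{j=0}^{m(x)-1}(w-\sigma^j\phi).$$
Its coefficients are holomorphic for $|z|<r$, and it is a reduced equation of $C(x)$. The automorphism $\sigma$ permutes each $Z_n$, so it preserves $\mu=\lim\nu_n$. Averaging (1) over $1,\sigma,\dots,\sigma^{m-1}$, and using that $m(x)$ divides $m$, we get
$$g=\eta+\int_{\mathcal K}\frac{\log|P_x|}{m(x)}\,d\mu_{\rm na}(x)\qquad\text{almost everywhere on }\Omega .$$
Applying $dd^c$, with Fubini's theorem and the Poincaré–Lelong formula, gives part 2 on all of $\Omega$.

**Part 3.** Uniform laminarity is in Theorem B. Since $\mathcal W\cap\{z=0\}=\{0\}$, Theorem B also gives $\mathcal W=\bigcup_xC(x)$. Over a disc $V$ as in §4, the map $(z,\phi)\mapsto(z,\hat\phi(\log z))$ is a homeomorphism from $V\times\mathcal K_{\mathbb L}$ onto the part of $\mathcal W$ above $V$, holomorphic in $z$. So $\mathcal W\setminus\{0\}$ is a lamination with transversal $\mathcal K_{\mathbb L}$. This is a nonempty compact ultrametric space, and it remains to show that it has no isolated point.

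Let $\chi\in\mathcal K_{\mathbb L}$ and $n\geq1$. Weierstrass preparation over $\mathbb C[[z^{1/m}]]$ and Puiseux's theorem give
$$F_n(z,w)-\chi(z^{d^n})=\text{unit}\cdot\prod_{i=1}^{c^n}(w-\psi_i),\qquad\psi_i\in\mathfrak m.$$
Each $\psi_i$ satisfies $f_\diamond^n\psi_i=\chi$, so it lies in $\mathcal K_{\mathbb L}$. For $n=1$ the $\psi_i$ are distinct, since a multiple root would be a critical branch. Thus $\mathcal K_{\mathbb L}$ has at least two points.

Given $\phi\in\mathcal K_{\mathbb L}$ and $n\geq1$, choose $\chi\in\mathcal K_{\mathbb L}$ different from $f^n_\diamond\phi$. Then no $\psi_i$ equals $\phi$. At $w=\phi$, the left-hand side above has order at least $d^n/c$, because $\phi\in K_n$ and $\chi\in K_0$. So some $\psi_i$ satisfies $\operatorname{ord}(\phi-\psi_i)\geq\lambda_n$. Since $\lambda_n\to\infty$, the point $\phi$ is not isolated. ∎
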